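\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cP}{\mathscr P}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\sE}{\mathsf E}
\newcommand*{\defo}{\mathrm{def}}
\newcommand*{\fdef}{\mathrm{fdef}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Nonformal deformations of arbitrary domains]{Nonformal deformations of the algebras of holomorphic functions on arbitrary domains in $\CC^n$}
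\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirkovskii deformed the algebras of holomorphic functions on the polydisk and on the ball into Arens-Michael $\cO(\CC^\times)$-algebras with relations $x_ix_j=zx_jx_i$. We determine all domains $U\subset\CC^n$ that admit such a deformation, with a continuous bundle of fibers and the expected formal limit. They are exactly the domains whose envelope of holomorphy has a point over a coordinate axis. We also prove that a topologically flat Fr\'echet-Arens-Michael algebra over a plane domain is commutative as soon as one of its fibers is commutative and semisimple. This implies Pirkovskii's conjecture that his deformation of the ball is not topologically projective. More precisely, that deformation is free off the unit circle and fails to be flat near every point of the circle. Finally, we answer his question on formal deformations by showing that they are Arens-Michael algebras for all open sets.
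\end{abstract}

\maketitle

\section{Introduction}

By Kontsevich's theorem \cite{Kon}, existence is not an issue for formal deformation quantization of Poisson manifolds. Much less is known if the deformation parameter is required to take numerical values. One may then work with continuous fields of algebras, following Rieffel \cite{Rf}, or look for spaces of functions on which a star product converges (see \cite{Wal,Heins}). The second approach is close to that of Pflaum and Schottenloher \cite{PS}, whose holomorphic deformations are topologically free modules over the algebra $\cO(\Omega)$ of holomorphic functions of the parameter.

A basic test case is the quantum affine space, given by the relations
\begin{equation}\label{rel}
x_ix_j=zx_jx_i\qquad(1\le i<j\le n).
\end{equation}
Barmeier and Schmitt \cite{BS} showed that the corresponding star product converges on all entire functions when the parameter lies on the unit circle or on one side of it, and on a much smaller space when the parameter is unrestricted. Pirkovskii \cite{Pir} succeeded in keeping both the whole algebra $\cO(U)$ and the whole range $z\in\CC^\times$, where $U$ is the polydisk $\DD^n_r$ or the ball $\BB^n_r$ centered at $0$. Using algebras of free holomorphic functions, he constructed a Fr\'echet-Arens-Michael $\cO(\CC^\times)$-algebra $\cO_\defo(U)$ whose fiber over $1$ is $\cO(U)$. Its fibers form a continuous bundle, and its extension of scalars to $\CC[[h]]$ is a formal deformation $\cO_\fdef(U)$. He also proved that $\cO_\defo(\DD^n_r)$ is not topologically projective over $\cO(\CC^\times)$.

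Three problems are left open in \cite{Pir}. The first is to deform other domains. The second is the conjecture that $\cO_\defo(\BB^n_r)$ is not topologically projective either \cite[Remark 6.6]{Pir}. The third is whether $\cO_\fdef(U)$, which makes sense for every open set $U$, is always an Arens-Michael algebra \cite[Remark 9.6]{Pir}. We solve all three. The properties listed above are collected in Definition~\ref{def:hol} under the name of a holomorphic deformation, and our first main result (Theorem~\ref{thm:main}) reads as follows.

\begin{quote}\itshape
Let $U\subset\CC^n$ be a domain, $n\ge2$. The algebra $\cO(U)$ has a holomorphic deformation if and only if the envelope of holomorphy of $U$ has a point over a coordinate axis.
\end{quote}

For a pseudoconvex $U$, this means that the Poisson bivector $\sum_{i<j}x_ix_j\,\partial_i\wedge\partial_j$ vanishes somewhere in $U$. No symmetry or boundedness is required. For a complete Reinhardt domain our deformation is an explicit power series algebra, and for the polydisk it coincides with Pirkovskii's. The coordinate axes are already known to play a special role for a fixed parameter off the unit circle; see the work of Dosi \cite{Dosi} and Aristov \cite{Ar} on the quantum plane.

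Our second main result (Theorem~\ref{thm:rigid}) shows that nonprojectivity depends neither on the domain, nor on the construction, nor on the relations \eqref{rel}.

\begin{quote}\itshape
Let $\Omega\subset\CC$ be a domain, and let $A$ be a topologically flat Fr\'echet-Arens-Michael $\cO(\Omega)$-algebra. If one fiber of $A$ is commutative and semisimple, then $A$ is commutative.
\end{quote}

Projective modules are flat, so the conjecture follows. The theorem also shows that the algebra of holomorphic functions on a complex manifold never has a noncommutative, topologically free Arens-Michael deformation over $\Omega$. The proof combines a Schwarz lemma for flat modules with the classical commutator argument of Kleinecke \cite{Kl} and Shirokov \cite{Sh} (cf.\ also \cite{SW}).

Our construction does not use free function theory. Near a point $p$ of a coordinate axis, the algebra of Taylor polynomials of degree $<m$ deforms algebraically in $z$. For $z$ in a small enough disk about $1$, the deformed product still satisfies the estimates inherited from $\cO_\fdef(U)$. We impose these estimates for all $m$ at once, on disks shrinking to $1$. Montel's theorem then recovers $\cO(U)$ as the fiber over $1$.

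The paper is organized as follows. Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:AM} we show that $\cO_\fdef(U)$ is an Arens-Michael algebra, and in Section~\ref{s:jets} we deform the algebras of Taylor polynomials. Section~\ref{s:constr} contains the construction and the description of the fibers. Continuity is proved in Section~\ref{s:cont}, and the formal limit is identified in Section~\ref{s:formal}. In Section~\ref{s:main} we prove that the condition on $U$ is necessary. Section~\ref{s:flat} deals with flatness; its proofs are independent of Sections~\ref{s:AM}--\ref{s:main}.

\section{Preliminaries and notation}\label{s:prelim}

All algebras are unital complex algebras, a domain is a nonempty connected open set, and $n\ge2$. The supremum of $|f|$ over a set $M$ is denoted by $\|f\|_M$. The letter $C$ stands for positive constants, which may change from line to line.

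A Fr\'echet algebra is an \emph{Arens-Michael algebra} if its topology is given by submultiplicative seminorms. We call a seminorm \emph{almost submultiplicative} if $\|ab\|\le C\|a\|\|b\|$ for all $a,b$. In this case $C\|\cdot\|$ is submultiplicative.

Let $K=\cO(\CC^\times)$, and let $z\in K$ be the coordinate. Let $R$ be the $\CC[z^{\pm1}]$-algebra with generators $x_1,\dots,x_n$ and relations \eqref{rel}, and let $R_q=R/(z-q)R$ for $q\in\CC^\times$. The monomials $x^k=x_1^{k_1}\cdots x_n^{k_n}$ $(k\in\Z_+^n)$ form a basis of $R$ over $\CC[z^{\pm1}]$. A word in the generators that has $I$ inversions equals $z^{-I}x^k$ for the appropriate $k$. In particular, $x^kx^l=z^{-\sum_{i>j}k_il_j}x^{k+l}$. As in \cite{Pir}, we use the weights
\[
w_q(k)=\min\{1,|q|^{\sigma(k)}\},\qquad\text{where}\quad\sigma(k)=\sum_{i<j}k_ik_j\le|k|^2 .
\]
Since $\sigma(k+l)-\sum_{i>j}k_il_j\ge\sigma(k)+\sigma(l)$, we have
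\begin{equation}\label{wsub}
|q|^{-\sum_{i>j}k_il_j}\,w_q(k+l)\le w_q(k)w_q(l).
\end{equation}
Hence, for each complete Reinhardt domain $D\subset\CC^n$, the completion
\[
\cP_q(D)=\Bigl\{\sum_kv_kx^k:\ \sum_k|v_k|w_q(k)\|x^k\|_M<\infty\text{ for all compact }M\subset D\Bigr\}
\]
of $R_q$ is an Arens-Michael algebra. If $|q|=1$, its underlying space is $\cO(D)$. If $D=\DD^n_r$, it is the quantum polydisk algebra of \cite{Pir}.

Let $\Omega\subset\CC$ be open, and let $M$ be a Fr\'echet $\cO(\Omega)$-module. The \emph{fiber} of $M$ over $q\in\Omega$ is $M_q=M/\overline{(z-q)M}$, and $a_q$ is the image of $a\in M$ in $M_q$. A seminorm on $M$ and its quotient seminorms on the fibers are denoted by the same symbol. We need the following facts about the bundle $\sE(M)=\bigsqcup_qM_q$ from \cite[Appendix A]{Pir}. Fix a directed defining family of seminorms $\|\cdot\|$ on $M$. The functions $q\mapsto\|a_q\|$ are upper semicontinuous, and the tubes
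\[
\{v\in M_q:\ q\in W,\ \|v-a_q\|<\eps\}\qquad(a\in M,\ W\subset\Omega\text{ open},\ \eps>0)
\]
form a base of the topology of $\sE(M)$. The bundle is \emph{continuous} if and only if the family of quotient seminorms is equivalent, with constants independent of $q$, to a directed family of fiberwise seminorms that are continuous functions on $\sE(M)$.

For an open set $U\subset\CC^n$, the algebra $\cO_\fdef(U)$ of \cite[Proposition 9.2]{Pir} is the Fr\'echet space $\cO(U)[[h]]$ with the $\CC[[h]]$-bilinear product
\begin{equation}\label{star}
f\star g=\sum_{m\ge0}h^mB_m(f,g),\qquad
B_m=\frac{(-i)^m}{m!}\,\mu\circ\Bigl(\sum_{j>l}x_j\partial_j\otimes x_l\partial_l\Bigr)^m,
\end{equation}
where $\mu$ is the pointwise multiplication. We regard $\CC[[h]]$ as a $K$-algebra via $z\mapsto e^{ih}$. There is a canonical homomorphism $R\to\cO_\fdef(U)$, which sends the ordered monomial $x^k$ to the function $x^k$.

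\begin{definition}\label{def:hol}
Let $U\subset\CC^n$ be a domain. A \emph{holomorphic deformation} of $\cO(U)$ is a Fr\'echet-Arens-Michael $K$-algebra $A$, together with a $\CC[z^{\pm1}]$-algebra homomorphism $R\to A$, such that
\begin{enumerate}
\item[(D1)] there is a topological algebra isomorphism $A_1\cong\cO(U)$ taking each $x_i$ to $x_i$;
\item[(D2)] the bundle $\sE(A)$ is continuous;
\item[(D3)] the map $R_q\to A_q$ is injective for every $q\in\CC^\times$, and $R$ is dense in $A$ if the polynomials are dense in $\cO(U)$;
\item[(D4)] there is a Fr\'echet $\CC[[h]]$-algebra isomorphism $\CC[[h]]\Ptens_KA\cong\cO_\fdef(U)$ taking each $x_i$ to $x_i$.
\end{enumerate}
\end{definition}

In these terms, Theorem 5.3, Lemma 5.4, Corollary 7.4 and Theorem 9.8 of \cite{Pir} show that $\cO_\defo(\DD^n_r)$ and $\cO_\defo(\BB^n_r)$ are holomorphic deformations.

Given a domain $U$, we write $X$ for its envelope of holomorphy \cite[Section 5.4]{Hor}. This is a connected Stein manifold containing $U$. The coordinates extend to a local biholomorphism $x\colon X\to\CC^n$, and the restriction map $\cO(X)\to\cO(U)$ is a topological isomorphism commuting with the $\partial_j$. We identify $\cO(U)$ with $\cO(X)$. If $U$ is pseudoconvex, then $X=U$.

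\section{The Arens-Michael property of $\cO_\fdef(U)$}\label{s:AM}

\begin{prop}\label{prop:AM}
For every open set $U\subset\CC^n$, $\cO_\fdef(U)$ is an Arens-Michael algebra.
\end{prop}
\begin{proof}
The topology of $\cO(U)[[h]]$ is given by the seminorms
\begin{equation}\label{nu}
\nu_{M,s}\Bigl(\sum_jf_jh^j\Bigr)=\sum_{j+|\alpha|\le s}\|\partial^\alpha f_j\|_M\qquad(M\subset U\text{ compact},\ s\in\Z_+).
\end{equation}
The number $\nu_{M,s}(f\star g)$ does not exceed the sum of the terms $\|\partial^\alpha B_m(f_j,g_l)\|_M$ with $j+l+m+|\alpha|\le s$. The operator $B_m$ in \eqref{star} has polynomial coefficients and order at most $m$ in each argument. So such a term involves only derivatives of $f_j$ of order at most $s-j$ and derivatives of $g_l$ of order at most $s-l$. Hence $\nu_{M,s}$ is almost submultiplicative.
\end{proof}

If $U$ is a domain, the same argument applies to compact sets $M\subset X$.

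\section{Deforming the algebras of Taylor polynomials}\label{s:jets}

In Sections \ref{s:jets}--\ref{s:formal} we fix a domain $U$ and a point $p\in X$ such that $x(p)$ lies on the $d$th coordinate axis. Let $\lambda=x_d(p)$; it may be zero. We write $y=x_d$ and $\xi=x-x(p)$. Taylor expansion at $p$ embeds $\cO(U)$ into $T=\CC[[\xi_1,\dots,\xi_n]]$. For $m\ge1$, let $T_m=T/(\xi_1,\dots,\xi_n)^m$.

Define elements of $R$ by
\[
P_j(y)=\prod_{s=0}^{j-1}(y-z^{-s}\lambda),\qquad
e_k=x_1^{k_1}\cdots x_{d-1}^{k_{d-1}}\,P_{k_d}(y)\,x_{d+1}^{k_{d+1}}\cdots x_n^{k_n}.
\]
Since $P_j$ is monic of degree $j$, the $e_k$ form a basis of $R$ over $\CC[z^{\pm1}]$. For $z=1$, the element $e_k$ becomes $\xi^k$. If $\lambda=0$, then $e_k=x^k$.

\begin{lemma}\label{lem:ideal}
The $\CC[z^{\pm1}]$-span $J_m$ of $\{e_k:|k|\ge m\}$ is a two-sided ideal of $R$.
\end{lemma}
\begin{proof}
Multiply $e_k$ on either side by $x_i$, and move $x_i$ to its place in the ordered product. Apart from powers of $z$, only the following identities are involved:
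\begin{gather*}
yP_j(y)=P_{j+1}(y)+z^{-j}\lambda P_j(y),\\
x_iP_j(y)=P_j(z^{-1}y)x_i\quad(i>d),\qquad P_j(y)x_i=x_iP_j(z^{-1}y)\quad(i<d).
\end{gather*}
For $j\ge1$, the polynomial $P_j(z^{-1}y)=z^{-j}(y-z\lambda)P_{j-1}(y)$ is a combination of $P_j(y)$ and $P_{j-1}(y)$. So $x_ie_k$ and $e_kx_i$ are combinations of elements $e_l$ with $|l|\ge|k|$.
\end{proof}

Consequently,
\[
B=\varprojlim_m\,K\otimes_{\CC[z^{\pm1}]}(R/J_m)=\prod_kKe_k
\]
is a Fr\'echet $K$-algebra containing $R$. Its fiber $B_q=\prod_k\CC e_k$ is a completion of $R_q$. We view $a=\sum_ka_ke_k\in B$ as the $T$-valued holomorphic function $a(q)=\sum_ka_k(q)\xi^k$ on $\CC^\times$.

Let $*_q$ be the $\CC[[h]]$-bilinear product on $T_m[[h]]$ whose structure constants in the basis $\{\xi^k\}$ are those of $R/J_m$ in the basis $\{e_k\}$, evaluated at $z=qe^{ih}$. Expanding $a(qe^{ih})$ in powers of $h$ gives a homomorphism
\[
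\tau_q\colon B\to(T_m[[h]],*_q).
\]

\begin{lemma}\label{lem:G}
There is a series $G=1+\sum_{r\ge1}h^rG_r$ of differential operators with polynomial coefficients such that the image of $e_k$ in $\cO_\fdef(U)$ is $G\xi^k$ for all $k$. For each $m$, the map
\[
\pi_m\colon\cO_\fdef(U)\to(T_m[[h]],*_1)
\]
that sends $f$ to the truncated Taylor series of $G^{-1}f$ at $p$ is a surjective homomorphism.
\end{lemma}
\begin{proof}
Let $u=y-\lambda$. After the substitution $z=e^{ih}$ we have
\[
P_j=u^j\exp\sum_{s=0}^{j-1}\log\bigl(1+\lambda(1-e^{-ish})u^{-1}\bigr).
\]
The logarithm is a series in $h$ without constant term, whose coefficients are polynomials in $s$ and $u^{-1}$. Summation over $s$ turns them into polynomials in $j$ and $u^{-1}$. So the coefficient of $h^r$ in $P_j$ is $\sum_l\phi_{rl}(j)u^{j-l}$, for finitely many polynomials $\phi_{rl}$ independent of $j$. Since $P_j$ contains no negative powers of $u$, we have $\phi_{rl}(j)=j(j-1)\cdots(j-l+1)\psi_{rl}(j)$ for some polynomials $\psi_{rl}$. The operators $G_r=\sum_l\partial_u^l\,\psi_{rl}(u\partial_u)$ have the required property.

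It follows that the composition $R\to\cO_\fdef(U)\to T_m[[h]]$ is $\tau_1$. Hence $\pi_m$ is onto, and $\pi_m(f\star g)=\pi_m(f)*_1\pi_m(g)$ for all polynomials $f,g$. Modulo any power of $h$, both sides depend only on finitely many derivatives of $f$ and $g$ at $p$. So the equality holds for all $f,g\in\cO(U)$, and therefore on $\cO_\fdef(U)$.
\end{proof}

Note that $G$ is a topological $\CC[[h]]$-linear automorphism of $\cO(U)[[h]]$.

\section{Constructing the deformations}\label{s:constr}

Choose connected, relatively compact open sets $V_2\subset V_3\subset\cdots$ that contain $p$ and cover $X$. From now on, $t$ and $t'$ are real numbers $\ge2$, and $V_t=V_{\lfloor t\rfloor}$. Fix $r_0\in(0,1)$ such that $V_2$ contains a closed coordinate polydisk of radius $r_0$ centered at $p$.

The construction depends on weights $b_t(k)$, which determine the fibers over $q\ne1$. We treat two choices simultaneously.

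\emph{Case 1.} Suppose that $p=0\in U$ and that a complete Reinhardt domain $D\subset U$ is given. Choose compact complete Reinhardt neighborhoods $E_2\subset E_3\subset\cdots$ of $0$ in $D$ whose interiors cover $D$. We may assume that $E_s\subset V_s$. Let
\[
b_t(k)=(1-1/t)^{|k|}\,\|x^k\|_{E_{\lfloor t\rfloor}} .
\]
Every compact subset of $D$ lies in $(1-1/t)E_{\lfloor t\rfloor}$ for large $t$.

\emph{Case 2.} For an arbitrary $p$, let $b_t(k)=r_0^{|k|}$ if $|k|\le t$, and $b_t(k)=0$ otherwise.

In both cases $b_t(k)$ is nondecreasing in $t$, and for $t<t'$ there are $C$ and $\theta<1$ such that
\begin{equation}\label{gap}
b_t(k)\le C\theta^{|k|}b_{t'}(k)\qquad(k\in\Z_+^n).
\end{equation}
By Cauchy's inequalities,
\begin{equation}\label{cauchy}
|f_k|\,b_t(k)\le\|f\|_{V_t}\qquad\Bigl(f=\sum_kf_k\xi^k\in\cO(U)\Bigr).
\end{equation}

For $v$ in $T$ or in $T_m$, let
\[
|v|_{t,m}=\inf\{\|f\|_{V_t}:\ f\in\cO(U),\ f=v\text{ in }T_m\}.
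\]
This is a norm on $T_m$. For $v\in T$ it is nondecreasing in $t$ and in $m$.

\begin{lemma}\label{lem:montel}
A series $v\in T$ belongs to $\cO(U)$ if and only if $\sup_m|v|_{t,m}<\infty$ for all $t$. In this case $\sup_m|v|_{t,m}=\|v\|_{V_t}$.
\end{lemma}
\begin{proof}
If $v\in\cO(U)$, then $|v|_{t,m}\le\|v\|_{V_t}$. Conversely, let $S=\sup_m|v|_{t,m}<\infty$. Choose $f_m\in\cO(U)$ with $f_m=v$ in $T_m$ and $\|f_m\|_{V_t}\le S+1/m$. By Montel's theorem, a subsequence converges on $V_t$ to a holomorphic function that is bounded by $S$ and has Taylor series $v$. Since the $V_t$ are connected, the functions obtained for different $t$ agree.
\end{proof}

For an integer $s\ge2$, let $\nu_s$ be the seminorm \eqref{nu} with $M=\overline{V_s}$, and choose $C_s$ such that $\nu_s(f\star g)\le C_s\nu_s(f)\nu_s(g)$. Let $\nu_{s,m}$ be the quotient seminorm of $\nu_s$ under $\pi_m$. By Lemma~\ref{lem:G}, it satisfies the same inequality for $*_1$.

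The seminorm $\nu_s$ vanishes on multiples of $h^{s+1}$, and each functional $f\mapsto\partial^\alpha f_j(p)$ with $j\le s$ is $\nu_s$-bounded. So $\nu_{s,m}$ is a norm on the finite-dimensional space $T_m[[h]]/(h^{s+1})$. On this space $*_q$ depends continuously on $q$. We can therefore choose a decreasing sequence $(\eps_m)_{m\ge1}$ with
\begin{equation}\label{eps}
0<\eps_m\le m^{-m}/8
\end{equation}
such that
\begin{equation}\label{perturb}
\nu_{s,m}(u*_qv)\le2C_s\,\nu_{s,m}(u)\,\nu_{s,m}(v)\qquad(2\le s\le m,\ |q-1|\le\eps_m).
\end{equation}
We record a consequence of \eqref{eps} and of Bernoulli's inequality. If $\eta_k=\frac18(|k|+1)^{-2}$, then
\begin{equation}\label{small}
\eps_{|k|+1}\le\eta_k,\qquad\text{and}\qquad|q|^{\sigma(k)}\ge1/2\ \text{ whenever }|q-1|\le2\eta_k .
\end{equation}

Let $L_t=\{q:1/t\le|q|\le t\}$ and $\Delta_{t,m}=\{q:|q-1|\le(1-1/t)\eps_m\}$. For $a\in B$, define
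\begin{align*}
\beta_t(a)&=\sup_k\ \sup_{q\in L_t}|a_k(q)|\,w_q(k)\,b_t(k),\\
\gamma_t(a)&=\sup_m\ \max_{0\le j\le t}\ \sup_{q\in\Delta_{t,m}}|a^{(j)}(q)|_{t,m},
\end{align*}
and $\|a\|_t=\max\{\beta_t(a),\gamma_t(a)\}$. These quantities lie in $[0,+\infty]$ and are nondecreasing in $t$. Our deformation is
\begin{equation}\label{A}
A=\{a\in B:\ \|a\|_t<\infty\text{ for all }t\}.
\end{equation}
For $f=\sum_kf_k\xi^k\in\cO(U)$, let $Qf=\sum_kf_ke_k\in B$ be the constant function with value $f$. By \eqref{cauchy} and Lemma~\ref{lem:montel},
\begin{equation}\label{Q}
\|Qf\|_t=\|f\|_{V_t}.
\end{equation}

\begin{prop}\label{prop:alg}
$A$ is a Fr\'echet-Arens-Michael $K$-algebra containing $R$.
\end{prop}
\begin{proof}
The inclusion $A\subset B$ is continuous, and each $\|\cdot\|_t$ is a supremum of continuous seminorms on $B$. Hence $A$ is complete. The map $K\to A$ is continuous, and $e_k=Q\xi^k\in A$. It remains to show that each of the families $\{\beta_t\}$ and $\{\gamma_t\}$ is equivalent to a family of almost submultiplicative seminorms.

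In Case 1, the seminorms $\sup_{q\in L_t}\sum_k|a_k(q)|w_q(k)b_t(k)$ are submultiplicative by \eqref{wsub}, and they form a family equivalent to $\{\beta_t\}$ by \eqref{gap}. In Case 2, $\beta_t$ is equivalent to $\max_{|k|\le t}\|a_k\|_{L_t}$, which is almost submultiplicative by Lemma~\ref{lem:ideal}.

Now let
\[
\gamma'_s(a)=\sup_m\ \sup_{q\in\Delta_{s,m}}\nu_{s,m}(\tau_qa)\qquad(s=2,3,\dots).
\]
This seminorm is almost submultiplicative. Indeed, we use \eqref{perturb} for $m\ge s$, and the compactness of $\Delta_{s,m}$ for the finitely many $m<s$.

To compare $\{\gamma'_s\}$ with $\{\gamma_t\}$, let $\mu_t(\sum_jf_jh^j)=\max_{j\le t}\|f_j\|_{V_t}$. The increasing families $\{\nu_s\}$ and $\{\mu_t\circ G^{-1}\}$ both define the topology of $\cO(U)[[h]]$, so they are equivalent. Hence their quotients under $\pi_m$ are equivalent with constants independent of $m$. The quotient of $\mu_t\circ G^{-1}$ is $\sum_jv_jh^j\mapsto\max_{j\le t}|v_j|_{t,m}$. Finally, the coefficient of $h^j$ in $\tau_qa$ is $((iz\partial_z)^ja)(q)/j!$. For $j\le t$, these coefficients and the derivatives $a^{(j)}(q)$ are linear combinations of each other, with scalars that are bounded for $|q-1|\le1/8$. Since $\Delta_{t,m}$ increases with $t$, the two families are equivalent.
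\end{proof}

The next lemma is used both for the fibers and for continuity.

\begin{lemma}\label{lem:div}
\begin{enumerate}
\item[(i)] Given $t<t'$ and $\delta>0$, there is $C$ such that $\|c\|_t\le C\|(z-q)c\|_{t'}$ for all $c\in B$ and all $q\in\CC^\times$ with $|q-1|\ge\delta$.
\item[(ii)] Given $t$, there is $C$ such that $\|c\|_t\le C\|(z-1)c\|_{t+1}$ for all $c\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be holomorphic near the disk $|\zeta-\zeta_0|\le2\eta$, with values in a finite-dimensional normed space. For every $q\in\CC$ we have
\begin{equation}\label{max}
|f(\zeta_0)|\le\eta^{-1}\max_{|\zeta-\zeta_0|\le2\eta}|(\zeta-q)f(\zeta)|.
\end{equation}
This is obvious if $|\zeta_0-q|\ge\eta$. Otherwise $|\zeta-q|\ge\eta$ on the boundary circle, and the maximum principle applies.

Apply \eqref{max} to $f=c_k$, $\zeta_0\in L_t$ and $\eta=\eta_0/(1+|k|^2)$, where $\eta_0$ is so small that all the disks lie in $L_{t'}$. On such a disk, $\log w_\zeta(k)$ differs from $\log w_{\zeta_0}(k)$ by at most $2\eta t'\sigma(k)\le2\eta_0t'$. Since $(1+|k|^2)b_t(k)\le Cb_{t'}(k)$ by \eqref{gap}, we obtain
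\[
\beta_t(c)\le C\beta_{t'}((z-q)c)\qquad\text{for all }q\in\CC^\times.
\]

It remains to estimate $\gamma_t(c)$. Let $g=(z-q)c$, and suppose that $|q-1|\ge\delta$. If $\eps_m\le\delta/2$, then the derivatives of $(z-q)^{-1}$ of order at most $t$ are bounded on $\Delta_{t,m}$ in terms of $\delta$ and $t$. By the Leibniz rule, these $m$ contribute at most $C\gamma_t(g)$. For each of the finitely many other $m$, the disk $\Delta_{t,m}$ lies in the interior of $\Delta_{t',m}$, so \eqref{max} and Cauchy's estimates give the bound $C\gamma_{t'}(g)$. This proves (i).

If $q=1$, then $c^{(j)}(\zeta)=\int_0^1s^jg^{(j+1)}(1+s(\zeta-1))\,ds$ on $\Delta_{t,m}$. Hence $\gamma_t(c)\le\gamma_{t+1}(g)$, which proves (ii).
\end{proof}

\begin{theorem}\label{thm:fibers}
Evaluation induces topological algebra isomorphisms $A_1\cong\cO(U)$ and, for $q\ne1$,
\[
A_q\cong\cP_q(D)\quad\text{in Case 1},\qquad A_q\cong B_q\quad\text{in Case 2}.
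\]
\end{theorem}
\begin{proof}
If $a\in A$ and $a(q)=0$, then $a/(z-q)$ belongs to $B$, and hence to $A$ by Lemma~\ref{lem:div}. So the kernel of the evaluation at $q$ is $(z-q)A$. By the Open Mapping Theorem, it suffices to show that evaluation is a continuous map onto the stated algebra.

For $q=1$, Lemma~\ref{lem:montel} gives $a(1)\in\cO(U)$ and $\|a(1)\|_{V_t}\le\gamma_t(a)$, and $Q$ is a right inverse.

Let $q\ne1$. In both cases the target consists of those $v=\sum_kv_ke_k\in B_q$ for which all the seminorms $\sum_k|v_k|w_q(k)b_t(k)$ are finite. Evaluation maps $A$ continuously into it by \eqref{gap}. To lift such a $v$, let
\[
g_k=\Bigl(\frac zq\Bigr)^{\varkappa_k}\Bigl(\frac{z-1}{q-1}\Bigr)^{N_k},
\]
where $\varkappa_k=0$ if $|q|\ge1$, $\varkappa_k=-\sigma(k)$ if $|q|<1$, and $N_k\in\Z_+$ will be chosen below. Then $g_k(q)=1$, $|q|^{-\varkappa_k}=w_q(k)$, and $|\zeta|^{\varkappa_k}w_\zeta(k)\le1$ for all $\zeta\in\CC^\times$. Hence
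\begin{equation}\label{lift1}
\beta_t(g_ke_k)\le C^{N_k}w_q(k)b_t(k).
\end{equation}
Only the indices $m>|k|$ contribute to $\gamma_t(g_ke_k)$, and $|\xi^k|_{t,m}\le C^{|k|}$. Put $\eps=\eps_{|k|+1}$. Cauchy's estimates on the disk $|z-1|\le2\eps$, together with \eqref{small}, give
\begin{equation}\label{lift2}
\gamma_t(g_ke_k)\le C^{|k|+1}w_q(k)\,\eps^{-t}\bigl(2\eps/|q-1|\bigr)^{N_k}.
\end{equation}
The constants in \eqref{lift1} and \eqref{lift2} depend only on $t$ and $q$.

In Case 1, take $N_k=\lceil|k|^{1/2}\rceil$. For large $|k|$ we have $N_k\ge t+1$, so by \eqref{eps} the right-hand side of \eqref{lift2} is at most $C^{|k|}|k|^{-|k|}w_q(k)$. On the other hand, $b_t(k)\ge C^{-|k|}$. Together with \eqref{lift1} and \eqref{gap}, this yields $\|g_ke_k\|_t\le Cw_q(k)b_{t+1}(k)$ for all $k$.

In Case 2, we have $2\eps_{|k|+1}<|q-1|$ for large $|k|$. For such $k$, \eqref{lift2} allows us to choose $N_k$ with $|v_k|\gamma_{|k|}(g_ke_k)\le2^{-|k|}$. Moreover, $\beta_t(g_ke_k)=0$ for $|k|>t$.

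In both cases $\sum_kv_kg_ke_k$ converges absolutely in $A$, and its value at $q$ is $v$.
\end{proof}

\begin{prop}\label{prop:dense}
The $\CC[z^{\pm1}]$-span of $Q(\cO(U))$ is dense in $A$. If the polynomials are dense in $\cO(U)$, then $R$ is dense in $A$.
\end{prop}
\begin{proof}
Let $A'$ be the closure of the span. It contains $Ke_k$ for every $k$. Fix $a\in A$, $t\ge2$, and an integer $N>t$. By the preceding proof, $A=Q(\cO(U))+(z-1)A$. Iterating, we see that $a$ is congruent modulo $A'$ to some $c\in(z-1)^NA$. By the Leibniz rule,
\[
|c^{(j)}(q)|_{t,m}\le C\eps_m\qquad(j\le t,\ q\in\Delta_{t,m},\ m\ge1).
\]
Let $c^{[l]}=\sum_{|k|\ge l}c_ke_k$. This element is also congruent to $a$ modulo $A'$. For $v\in T_m$ we have $|v_k|\le r_0^{-|k|}|v|_{t,m}$, so deleting any set of terms of $v$ multiplies $|v|_{t,m}$ by at most $C^m$. Hence
\[
\gamma_t(c^{[l]})\le\sup_{m>l}C^m\eps_m,\qquad\beta_t(c^{[l]})\le C\theta^l\beta_{t+1}(c),
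\]
where the second inequality comes from \eqref{gap}. By \eqref{eps}, $\|c^{[l]}\|_t\to0$ as $l\to\infty$. Since $t$ is arbitrary, $a\in A'$. The second assertion follows because $Q$ is continuous and takes polynomials to $R$.
\end{proof}

For complete Reinhardt domains, the auxiliary choices disappear.

\begin{prop}\label{prop:Reinhardt}
Suppose that $U=D$ in Case 1. Then the seminorms $\beta_t$ alone define $A$ and its topology. Thus $A$ consists of the series $\sum_ka_k(z)x^k$ with $a_k\in K$ such that
\[
\sup_{q\in L}\sum_k|a_k(q)|w_q(k)\|x^k\|_M<\infty\quad\text{for all compact }L\subset\CC^\times,\ M\subset D.
\]
If $D=\DD^n_r$, then $A\cong\cO_\defo(\DD^n_r)$.
\end{prop}
\begin{proof}
Fix $t$. Since $\|\cdot\|_{V_t}$ is continuous on $\cO(D)$, we have $\|x^k\|_{V_t}\le Cb_{t'}(k)$ for some $t'$. If $|k|<m$, $q\in\Delta_{t,m}$ and $j\le t$, then \eqref{small} and Cauchy's estimates give
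\[
|a_k^{(j)}(q)|\,b_{t'+1}(k)\le C\eta_k^{-t}\beta_{t'+1}(a).
\]
Summing over $k$ and using \eqref{gap}, we obtain $\gamma_t\le C\beta_{t'+1}$.

By \cite[Theorem 6.3]{Pir}, $\cO_\defo(\DD^n_r)$ is the completion of $R$ with respect to the norms
\[
\sum_{k,l}c_{kl}x^kz^l\mapsto\sum_{k,l}|c_{kl}|\rho^{|k|}t^{\,\omega(k,l)}\qquad(\rho<r,\ t\ge2),
\]
where $\omega(k,l)$ is the distance from $l$ to $[-\sigma(k),0]$. The maximum of $|q|^lw_q(k)$ over $L_t$ is $t^{\omega(k,l)}$. So, for $a_k=\sum_lc_{kl}z^l$, Cauchy's inequalities give
\[
\sup_l|c_{kl}|t^{\omega(k,l)}\le\sup_{q\in L_t}|a_k(q)|w_q(k)\le\sum_l|c_{kl}|t^{\omega(k,l)}.
\]
Since $\sum_l2^{-\omega(k,l)}=\sigma(k)+3$, it follows from \eqref{gap} that these norms form a family equivalent to $\{\beta_t\}$. It remains to apply Proposition~\ref{prop:dense}.
\end{proof}

\section{The continuity of $\sE(A)$}\label{s:cont}

Since our seminorms are indexed by a real parameter, we can average over it.

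\begin{lemma}\label{lem:avg}
Let $M$ be a Fr\'echet $K$-module with a nondecreasing defining family of seminorms $\{\|\cdot\|_t:t\ge2\}$. Suppose that
\begin{equation}\label{lsc}
\|a_q\|_t\le\liminf_{q'\to q}\|a_{q'}\|_{t'}\qquad(a\in M,\ q\in\CC^\times,\ t<t').
\end{equation}
Then $\sE(M)$ is continuous.
\end{lemma}
\begin{proof}
For $v\in\sE(M)$, let $N_t(v)=\int_t^{t+1}\|v\|_s\,ds$. These are fiberwise seminorms, and $\|v\|_t\le N_t(v)\le\|v\|_{t+1}$. So it suffices to show that $N_t$ is continuous on $\sE(M)$.

Fix $a\in M$, and let $q_i\to q$. Suppose that $s>2$ is a point of continuity of the monotone function $s\mapsto\|a_q\|_s$. Then \eqref{lsc} gives $\liminf_i\|a_{q_i}\|_s\ge\|a_q\|_s$, and upper semicontinuity implies that $\|a_{q_i}\|_s\to\|a_q\|_s$. This holds for all but countably many $s$, and $\|a_{q_i}\|_s\le\|a\|_{t+1}$ for $s\le t+1$. By dominated convergence, $q\mapsto N_t(a_q)$ is continuous.

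Finally, $|N_t(v)-N_t(a_{q'})|\le\|v-a_{q'}\|_{t+1}$ for all $v\in M_{q'}$. Since the tubes around $a$ are open, $N_t$ is continuous at $a_q$.
\end{proof}

\begin{theorem}\label{thm:cont}
The bundle $\sE(A)$ is continuous.
\end{theorem}
\begin{proof}
We verify \eqref{lsc}. Suppose first that $q\ne1$, and let $\ell$ be the right-hand side of \eqref{lsc}. Choose $q_i\to q$ and $c_i\in A$ such that $\|a-(z-q_i)c_i\|_{t'}\to\ell$. The sequence $\|(z-q_i)c_i\|_{t'}$ is bounded, and by Lemma~\ref{lem:div}(i) so is $\|c_i\|_t$. Therefore
\[
\|a_q\|_t\le\|a-(z-q)c_i\|_t\le\|a-(z-q_i)c_i\|_{t'}+|q-q_i|\,\|c_i\|_t\to\ell .
\]

Now let $q=1$ and $f=a(1)$. If $q'\in\Delta_{t,m}$, then every representative $b$ of $a_{q'}$ satisfies $\|b\|_t\ge|b(q')|_{t,m}=|a(q')|_{t,m}$. Hence $\liminf_{q'\to1}\|a_{q'}\|_t\ge|f|_{t,m}$ for every $m$. By Lemma~\ref{lem:montel} and \eqref{Q},
\[
\liminf_{q'\to1}\|a_{q'}\|_t\ge\|f\|_{V_t}=\|Qf\|_t\ge\|a_1\|_t .\qedhere
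\]
\end{proof}

\section{Relations to formal deformations and to Rieffel's quantization}\label{s:formal}

\begin{theorem}\label{thm:formal}
The canonical map $R\to\cO_\fdef(U)$ extends to an injective continuous $K$-algebra homomorphism $\Theta\colon A\to\cO_\fdef(U)$, which induces a Fr\'echet $\CC[[h]]$-algebra isomorphism $\CC[[h]]\Ptens_KA\cong\cO_\fdef(U)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:montel}, $a\mapsto a^{(j)}(1)$ maps $A$ continuously to $\cO(U)$ for each $j$. So the expansion of $a(e^{ih})$ in powers of $h$ defines a continuous $K$-linear map $\tau\colon A\to\cO(U)[[h]]$. It is injective by the identity theorem. Let $\Theta=G\tau$. By Lemma~\ref{lem:G}, $\Theta$ extends the canonical map. The homomorphisms $\pi_m$ separate the points of $\cO_\fdef(U)$, and $\pi_m\Theta=\tau_1$ is a homomorphism for each $m$. Hence $\Theta$ is a homomorphism.

Define continuous $\CC[[h]]$-linear maps
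\begin{align*}
\varphi&\colon\CC[[h]]\Ptens_KA\to\cO_\fdef(U),&g\otimes a&\mapsto g\,\Theta(a),\\
\psi&\colon\cO(U)[[h]]=\CC[[h]]\Ptens\cO(U)\to\CC[[h]]\Ptens_KA,&g\otimes f&\mapsto g\otimes Qf .
\end{align*}
The map $\varphi$ is an algebra homomorphism, and $\varphi\psi=G$. Thus $\psi G^{-1}$ is a right inverse of $\varphi$, and $\psi G^{-1}\varphi$ is the identity on the range of $\psi$. This range is dense by Proposition~\ref{prop:dense}, so $\psi G^{-1}=\varphi^{-1}$.
\end{proof}

\begin{remark}
Suppose that the polynomials are dense in $\cO(U)$. The pullback of $\sE(A)$ under $h\mapsto e^{ih}$ is then a continuous Fr\'echet algebra bundle over $\CC$. Its fibers contain the algebras $R_{\exp(ih)}$ as dense subalgebras, and the sections $x_j$ are continuous. By \cite[Theorem 8.4]{Pir}, every such bundle is a strict Fr\'echet deformation quantization, in Rieffel's sense, of the bracket $\{x_i,x_j\}=x_ix_j$ $(i<j)$.
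\end{remark}

\section{The domains that admit a deformation}\label{s:main}

The obstruction is the following lemma. It extends the familiar fact that two invertible elements of a nonzero Banach algebra cannot $q$-commute unless $|q|=1$.

\begin{lemma}\label{lem:banach}
Let $q>1$, and let $x_1,\dots,x_n$ be elements of a nonzero Banach algebra such that $x_ix_j=qx_jx_i$ for $i<j$. Then the products $x_ix_j$ $(i<j)$ generate a proper left ideal.
\end{lemma}
\begin{proof}
Denote these products by $y_s$, and assume that $1=\sum_sc_sy_s$. By iteration,
\[
1=\sum_{s_1,\dots,s_m}c_{s_1}\cdots c_{s_m}\,y_{s_m}\cdots y_{s_1}.
\]
In each word $y_{s_m}\cdots y_{s_1}$, some factor $x_ix_j$ occurs at least $l=\lceil m/n^2\rceil$ times. Any two of its occurrences produce an inversion. So the word equals $q^{-I}x^k$, where $|k|=2m$ and $I\ge l(l-1)/2$. Hence $\|1\|\le C^mq^{-l(l-1)/2}$, which tends to $0$ as $m\to\infty$. This is a contradiction.
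\end{proof}

\begin{theorem}\label{thm:main}
Let $U\subset\CC^n$ be a domain, $n\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cO(U)$ has a holomorphic deformation;
\item[(ii)] for some open neighborhood $\Omega\subset\CC^\times$ of $1$, there is a Fr\'echet-Arens-Michael $\cO(\Omega)$-algebra with elements $x_1,\dots,x_n$ satisfying \eqref{rel}, \textup{(D1)} and \textup{(D2)};
\item[(iii)] the functions $x_ix_j$ $(i<j)$ generate a proper ideal of $\cO(U)$;
\item[(iv)] the envelope of holomorphy of $U$ has a point over a coordinate axis.
\end{enumerate}
In particular, a pseudoconvex domain satisfies \textup{(i)} if and only if it meets a coordinate axis. If $U$ contains a complete Reinhardt domain $D$, then the deformation can be chosen so that its fiber over each $q\ne1$ is $\cP_q(D)$.
\end{theorem}
\begin{proof}
(iv)$\Rightarrow$(i). Take the algebra \eqref{A}, and apply Propositions \ref{prop:alg} and \ref{prop:dense} and Theorems \ref{thm:fibers}, \ref{thm:cont} and \ref{thm:formal}. Case 1 of the construction gives the last assertion.

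(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $A$ be as in (ii). Since $A_1\ne0$, (D2) provides a continuous seminorm on $\sE(A)$ that does not vanish at $1_1$ and is dominated by the quotients of a continuous seminorm on $A$. Hence there is a continuous submultiplicative seminorm $\|\cdot\|$ on $A$ such that $\|1_q\|>0$ for all $q$ near $1$.

Assume that (iii) fails. By (D1), there is $u=\sum_{i<j}c_{ij}x_ix_j\in A$ with $u_1=1$. By upper semicontinuity, $\|(1-u)_q\|<1$ for $q$ near $1$. Choose a real $q>1$ with both properties. The Hausdorff completion of $(A_q,\|\cdot\|)$ is a nonzero Banach algebra in which $u_q$ is invertible. This contradicts Lemma~\ref{lem:banach}.

(iii)$\Rightarrow$(iv). The union of the coordinate axes is the common zero set of the functions $x_ix_j$. If they have no common zero on the Stein manifold $X$, then they generate the unit ideal of $\cO(X)$ by Cartan's Theorem~B.
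\end{proof}

\begin{example}
The polydisk $\{x:|x_i-p_i|<r_i,\ i=1,\dots,n\}$ satisfies (i) if and only if $|p_i|<r_i$ for all indices $i$ with at most one exception. The domain $\CC\times\CC^\times$ satisfies (i), while $(\CC^\times)^2$ does not.
\end{example}

\begin{remark}
The fibers over $q\ne1$ retain only part of the geometry of $U$, and in Case 2 they are algebras of formal series. A loss of this kind is already present in \cite{Pir}, where the quantum ball and the quantum polydisk coincide for $|q|\ne1$.
\end{remark}

\section{The nonflatness of noncommutative deformations}\label{s:flat}

In this section $\Omega\subset\CC$ is an arbitrary domain. We use the terminology of \cite{Hel}. A short exact sequence of Fr\'echet $\cO(\Omega)$-modules is \emph{admissible} if it splits as a sequence of Fr\'echet spaces. A Fr\'echet $\cO(\Omega)$-module $M$ is \emph{topologically flat} if the functor $(-)\Ptens_{\cO(\Omega)}M$ takes admissible sequences to exact ones. The modules $\cO(\Omega)\Ptens E=\cO(\Omega,E)$, where $E$ is a Fr\'echet space, are \emph{topologically free}. Their direct summands are the \emph{topologically projective} modules. All of them are topologically flat.

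The following statement plays the role of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $M$ be a topologically flat Fr\'echet $\cO(\Omega)$-module, and suppose that $\Omega$ contains the closed disk $\Delta$ with center $q$ and radius $\delta>0$. For each continuous seminorm $\|\cdot\|$ on $M$ there is a continuous seminorm $\|\cdot\|'$ such that
\[
\delta^m\|u\|\le\|(z-q)^mu\|'\qquad(u\in M,\ m\ge1).
\]
In particular, $z-q$ is injective on $M$ and has closed range.
\end{lemma}
\begin{proof}
Let $S$ be the backward shift on $\ell^1=\ell^1(\Z_+)$, and let $W=q+\delta S$. The spectrum of $W$ lies in $\Delta$. Consider the module endomorphism $F$ of $\cO(\Omega,\ell^1)$ given by $(Ff)(\zeta)=(\zeta-W)f(\zeta)$. By Cauchy's formula, $F$ has the continuous linear left inverse
\[
(\Lambda g)(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{(\eta-W)^{-1}g(\eta)}{\eta-\zeta}\,d\eta ,
\]
where $\Gamma$ is any cycle surrounding $\Delta\cup\{\zeta\}$ in $\Omega$. So $F$ and its cokernel form an admissible sequence.

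Tensor this sequence with $M$. The space $\cO(\Omega,\ell^1)\Ptens_{\cO(\Omega)}M=\ell^1\Ptens M$ consists of the absolutely summable sequences in $M$, and $F$ induces the map
\[
F_M\colon(u_j)_{j\ge0}\mapsto\bigl((z-q)u_j-\delta u_{j+1}\bigr)_{j\ge0}.
\]
By flatness, $F_M$ is injective, and its range is the kernel of a continuous map of Fr\'echet spaces. By the Open Mapping Theorem, $F_M$ is a topological embedding. Thus there is a continuous seminorm $\|\cdot\|''$ on $M$ such that
\[
\|u_0\|\le\sum_j\|(z-q)u_j-\delta u_{j+1}\|'' .
\]
Take $u_j=\delta^{-j}(z-q)^ju$ for $j<m$, and $u_j=0$ for $j\ge m$. Only the term $j=m-1$ survives, and we get $\|u\|\le\delta^{1-m}\|(z-q)^mu\|''$.
\end{proof}

Flat modules also satisfy an identity theorem.

\begin{lemma}\label{lem:identity}
If $M$ is a topologically flat Fr\'echet $\cO(\Omega)$-module, then $\bigcap_m(z-q)^mM=0$ for each $q\in\Omega$.
\end{lemma}
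\begin{proof}
Fix $u\in M$, and suppose that the set $Z$ of all $q\in\Omega$ with $u\in\bigcap_m(z-q)^mM$ is nonempty. Given $q\in Z$, write $u=(z-q)^mu_m$. By Lemma~\ref{lem:schwarz}, we have $(z-q)u_{m+1}=u_m$, and the series
\[
f(\zeta)=\sum_{m\ge0}(\zeta-q)^mu_{m+1}
\]
converges in $M$ on every open disk in $\Omega$ centered at $q$. It satisfies $(z-\zeta)f(\zeta)=u$. Differentiating, we get $(z-\zeta)^{m+1}f^{(m)}(\zeta)=m!\,u$, so every such disk lies in $Z$. Hence $Z$ is open and closed in $\Omega$, that is, $Z=\Omega$.

Since each $z-\zeta$ is injective on $M$, the local solutions patch together to a function $f\in\cO(\Omega,M)=\cO(\Omega)\Ptens M$ with $(1\otimes z-z\otimes1)f=1\otimes u$. The action map $\cO(\Omega)\Ptens M\to M$ sends the left-hand side to $0$ and the right-hand side to $u$.
\end{proof}

A commutative Arens-Michael algebra is \emph{semisimple} if its continuous characters separate its points. An example is the algebra of holomorphic functions on any reduced complex space.

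\begin{theorem}\label{thm:rigid}
Let $\Omega\subset\CC$ be a domain, and let $A$ be a Fr\'echet-Arens-Michael $\cO(\Omega)$-algebra that is topologically flat over $\cO(\Omega)$. If $A_q$ is commutative and semisimple for some $q\in\Omega$, then $A$ is commutative.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:schwarz}, $A_q=A/(z-q)A$. By Lemma~\ref{lem:identity}, it suffices to prove that all commutators lie in $(z-q)^sA$ for every $s\ge1$. This is true for $s=1$. Assume that it is true for some $s$, and fix $a,b\in A$. Since $z-q$ is central and injective on $A$, the formula $\partial u=(z-q)^{-s}[a,u]$ defines an $\cO(\Omega)$-linear derivation of $A$.

Let $\chi$ be a continuous character of $A_q$, viewed as a character of $A$, and let $c=b-\chi(b)1$. In the Leibniz expansion of $\partial^m(c^m)$, every term that contains an undifferentiated factor $c$ is killed by $\chi$. Hence
\[
\chi(\partial^m(c^m))=m!\,\chi(\partial b)^m .
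\]
On the other hand, $(z-q)^{sm}\partial^m(c^m)=(\ad a)^m(c^m)$. Apply Lemma~\ref{lem:schwarz} to the seminorm $|\chi(\cdot)|$. We obtain $\delta>0$, $C$, and a continuous submultiplicative seminorm $\|\cdot\|$ such that
\[
\delta^{sm}\,m!\,|\chi(\partial b)|^m\le C\|(\ad a)^m(c^m)\|\le C(2\|a\|\|c\|)^m\qquad(m\ge1).
\]
This forces $\chi(\partial b)=0$. By semisimplicity, $\partial b\in(z-q)A$, that is, $[a,b]\in(z-q)^{s+1}A$.
\end{proof}

A holomorphic deformation is noncommutative by (D3). So we obtain the following strengthening of \cite[Theorem 6.4]{Pir}, which includes the conjecture of \cite[Remark 6.6]{Pir}.

\begin{corollary}
For any domain $U\subset\CC^n$, $n\ge2$, no holomorphic deformation of $\cO(U)$ is topologically flat over $\cO(\CC^\times)$. In particular, $\cO_\defo(\BB^n_r)$ is not topologically projective for any $r\in(0,+\infty]$.
\end{corollary}

For the two algebras of \cite{Pir} we can say exactly where flatness fails. We use the following facts from \cite[Sections 2--5]{Pir}. Each of these algebras is a quotient of $\cO(\CC^\times,\cF)$, where $\cF$ is an algebra of free power series. The topology of $\cF$ is given by norms $\|\cdot\|_\rho$ $(0<\rho<r)$ for which every word of length $l$ has norm $\rho^l$. The quotient norms on the fiber over $q$ are
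\begin{equation}\label{fibnorm}
\Bigl\|\sum_kv_kx^k\Bigr\|_\rho=\sum_k|v_k|\,w_q(k)\,\kappa_q(k)^{-1/2}\rho^{|k|}.
\end{equation}
Here $\kappa_q(k)=1$ for the polydisk. For the ball, $\kappa_q(k)$ is the Gaussian multinomial coefficient $[\,|k|\,]_s!/([k_1]_s!\cdots[k_n]_s!)$, where $s=\min\{|q|^2,|q|^{-2}\}$.

\begin{theorem}
Let $A$ be $\cO_\defo(\DD^n_r)$ or $\cO_\defo(\BB^n_r)$, where $n\ge2$. Given a domain $\Omega\subset\CC^\times$, let $A_\Omega=\cO(\Omega)\Ptens_KA$. If $\Omega$ meets the unit circle, then $A_\Omega$ is not topologically flat over $\cO(\Omega)$. Otherwise $A_\Omega$ is topologically free.
\end{theorem}
\begin{proof}
If $\Omega$ meets the circle, then it contains a point $q$ with $q^N=1$ for some $N\ge1$. Let $a=x_1^N$ and $b=x_2^N$. Since $ab=z^{N^2}ba$, we have
\[
(\ad a)^m(b^m)=(z^{N^2m}-1)^mb^ma^m=(z-q)^mc_m,
\]
where $c_m\in R$ and $(c_m)_q=(N^2m/q)^mx_1^{Nm}x_2^{Nm}$. By \eqref{fibnorm},
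\[
\|(c_m)_q\|_\rho\ge m^m(\rho^2/2)^{Nm}.
\]
The evaluation $A_\Omega\to A_q$ is continuous. Since $A$ is an Arens-Michael algebra, every continuous seminorm on $A_\Omega$ grows at most exponentially on the sequence $(\ad a)^m(b^m)$. So the conclusion of Lemma~\ref{lem:schwarz} fails for $A_\Omega$.

Now suppose that $\Omega$ does not meet the circle. Let $y_k=x^k$ if $\Omega$ lies outside the circle, and $y_k=x_n^{k_n}\cdots x_1^{k_1}=z^{-\sigma(k)}x^k$ if it lies inside. For $q\in\Omega$ we have $\|(y_k)_q\|_\rho=\kappa_q(k)^{-1/2}\rho^{|k|}$. Moreover, $\kappa_q(k)\le\prod_{j\ge1}(1-s^j)^{-n}$, and this bound is locally bounded on $\Omega$. For a compact set $L\subset\Omega$, the seminorm $u\mapsto\sup_{q\in L}\|u_q\|_\rho$ is continuous on $A$. Hence the map
\[
R\to\cO(\Omega)\Ptens\cO(\DD^n_r),\qquad\sum_ku_k(z)y_k\mapsto\sum_ku_k\otimes x^k,
\]
extends continuously to $A$ and induces a module morphism on $A_\Omega$.

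Conversely, $y_k$ is the image of a word of length $|k|$ in $\cF$. So $x^k\mapsto y_k$ defines a continuous linear map $\cO(\DD^n_r)\to A$, and hence a module morphism $\cO(\Omega)\Ptens\cO(\DD^n_r)\to A_\Omega$. The two morphisms are mutually inverse on dense submodules, and therefore everywhere.
\end{proof}

\begin{remark}
Neither semisimplicity nor the Arens-Michael property can be omitted from Theorem~\ref{thm:rigid}. The algebra $B$ of Section~\ref{s:jets} is a noncommutative, topologically free Arens-Michael $K$-algebra, and $B_1$ is the algebra of formal power series.

Next, let $E$ be the space of series $\sum_kv_kx^k$ such that $\sum_k|v_k|t^{|k|^2}<\infty$ for all $t$ (cf.\ \cite{BS}). Since $|k||l|+|k+l|^2\le3|k|^2+3|l|^2$, the product of $R$ extends continuously to $K\Ptens E$. This gives a noncommutative, topologically free Fr\'echet $K$-algebra whose fiber over $1$ is an algebra of entire functions. We do not know whether the Arens-Michael property can be omitted when the fiber is the algebra of all holomorphic functions on a complex manifold.
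\end{remark}

\end{document}
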